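# A wandering domain with uniformly escaping singular values: an elementary construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazebnik constructed a transcendental entire function with bounded singular set and a wandering domain, all of whose singular values escape to infinity. We give a short proof that uses only classical function theory and no quasiconformal maps. Our function is a limit of maps $e^P$, where $P$ is a composition of cubics $z(1+az)^2$. Its singular values are real and escape uniformly. This also answers a question of Mihaljević-Brandt and Rempe-Gillen.

## 1. Introduction

The *singular set* $S(f)$ of a nonconstant entire function $f$ is the closure of its set of critical and finite asymptotic values. Equivalently, it is the smallest closed set over whose complement $f$ is a covering. The class $\mathcal B$ consists of the transcendental entire functions with bounded singular set.

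A Fatou component is *wandering* if its forward images lie in pairwise distinct Fatou components. It is moreover *oscillating* if its orbits have both a bounded subsequence and a subsequence tending to $\infty$.

### Previous results

There are no wandering domains when $S(f)$ is finite (Eremenko–Lyubich [4], Goldberg–Keen [6]). Bishop [1] constructed the first wandering domain in class $\mathcal B$, by quasiconformal folding. Fagella, Jarque and Lazebnik [5] gave a univalent variant. Martí-Pete and Shishikura [8] gave examples of finite order by a simpler quasiconformal surgery. In [1] and [8], some critical values lie in the wandering domains and do not escape. Lazebnik then proved the following.

**Theorem A** ([7, Theorem 1.1]). *There is $f\in\mathcal B$ with a wandering domain such that $f^n(s)\to\infty$ for every $s\in S(f)$.*

His proof, the only one I know of, combines Bishop's folding theorem, quasiregular interpolation, the measurable Riemann mapping theorem with parameters, and Brouwer's fixed point theorem. In his example the singular values do not escape uniformly.

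Mihaljević-Brandt and Rempe-Gillen [9, Question 1.1] had asked whether $f\in\mathcal B$ can have a wandering domain when $\inf_{s\in S(f)}|f^n(s)|\to\infty$. This is left open in [7], and I know of no later solution. They also proved that a real $f\in\mathcal B$ with real singular set has no wandering domains if it satisfies a certain "sector condition" [9, Theorem 1.3].

### What is new

**Theorem B.** *There is a transcendental entire function $f$ with an oscillating wandering domain such that*
$$f(\mathbb R)\subset\mathbb R,\qquad S(f)\subset[0,1],\qquad f(x)\ge e^x\quad\text{for all }x\ge0 .$$
*In particular, $f\in\mathcal B$ and $f^n(s)\ge n$ for all $s\in S(f)$ and all $n\geq 0$.*

Theorem B contains Theorem A. It also answers the question in [9] affirmatively, and shows that the sector condition cannot be dropped.

The main simplification is that no singular value has to be steered: the singular values escape because they are real. The wandering domain comes from a single non-real orbit along which the hyperbolic derivative of the iterates, measured in the upper and lower half-planes, stays bounded. This orbit travels far out along the positive axis. An explicit polynomial then returns it to a point extremely close to $[0,1]$, from which it travels further out, and so on.

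Several ingredients are borrowed.

- Lengthening an orbit by successively smaller perturbations goes back to Eremenko and Lyubich [3].
- Boc Thaler [2] controls singular values by precomposing with maps close to the identity.
- Hyperbolic derivatives are used in [9] to rule out wandering domains. We use them in the opposite direction.
- Step 1 of Proposition 3 is Euler's polygon method, a classical way to approximate a function by polynomials in its Mittag-Leffler star.

We use the standard theorems of Montel, Hurwitz and Koebe (one-quarter and distortion), and one further classical result.

**Koenigs' theorem** ([10, §8]). *Let $\alpha$ be a fixed point of a polynomial $\phi$, with multiplier $\nu=\phi'(\alpha)$ satisfying $0<|\nu|<1$. Then $\nu^{-n}(\phi^n-\alpha)$ converges locally uniformly on the basin of attraction of $\alpha$. The limit has value $0$ and derivative $1$ at $\alpha$.*

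## 2. Two general lemmas

A holomorphic function $h$ is *real* if its domain is symmetric about $\mathbb R$ and $h(\bar z)=\overline{h(z)}$. Compositions and iterates are taken on their natural domains, and $h^0$ is the identity of $\mathbb C$.

We write $h_n\to h$ if, on each compact subset of the domain of $h$, the functions $h_n$ are eventually defined and converge uniformly to $h$. This convergence is preserved by composition and differentiation.

For real $h$ and $h(z)\notin\mathbb R$, define the hyperbolic derivative
$$\Delta(h,z)=\frac{|h'(z)|\,|\operatorname{Im}z|}{|\operatorname{Im}h(z)|}.$$
Any assertion about $\Delta(h,z)$ includes the assertion that $h(z)$ is defined and non-real. For sequences, this is required for large indices. Real functions satisfy the following rules.

- **(D1)** $\Delta(g\circ h,z)=\Delta(g,h(z))\,\Delta(h,z)$, and $\Delta=1$ for nonconstant affine maps.
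- **(D2)** If $h_n\to h$, $z_n\to z$ and $h(z)\notin\mathbb R$, then $\Delta(h_n,z_n)\to\Delta(h,z)$.
- **(D3)** If $h_n\to h$, $z_n\notin\mathbb R$, $z_n\to x\in\mathbb R$ and $h'(x)\ne0$, then $\Delta(h_n,z_n)\to1$.

The first two are immediate. For (D3), note that $\operatorname{Im}h_n(z_n)/\operatorname{Im}z_n$ is the mean of $h_n'$ on the segment from $\bar z_n$ to $z_n$. It therefore tends to $h'(x)$, as does $h_n'(z_n)$.

The first lemma is well known.

**Lemma 1.** *Let $f_n\to f$, where all functions are nonconstant and entire. If $S(f_n)\subset[0,1]$ for all $n$, then $S(f)\subset[0,1]$.*

*Proof.* Let $V$ be a disc disjoint from $[0,1]$, and let $W$ be a component of $f^{-1}(V)$. Choose $z\in W$ with $f'(z)\neq0$. For large $n$ there is a univalent branch $\psi_n$ of $f_n^{-1}$ on $V$ with $\psi_n(f_n(z))=z$. We have $f_n(z)\to f(z)\in V$ and $\psi_n'(f_n(z))\to1/f'(z)$, so the $\psi_n$ are locally bounded by Koebe's distortion theorem.

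A subsequential limit $\psi$ satisfies $f\circ\psi=\mathrm{id}_V$ and $\psi(f(z))=z$. Hence $\psi(V)\subset W$, and $\psi\circ f=\mathrm{id}$ near $z$ and thus on $W$. So $f\colon W\to V$ is bijective. Therefore $f$ is a covering over $\mathbb C\setminus[0,1]$. ∎

**Lemma 2.** *Let $f$ be a real entire function with $S(f)\subset\mathbb R$ and $f(x)>x$ for $x\ge0$. Suppose there are a point $z_0$, a constant $C>0$ and integers $m_k\to\infty$ with*
$$\Delta(f^{m_k},z_0)\le C\qquad\text{and}\qquad \operatorname{dist}\big(f^{m_k+1}(z_0),[0,1]\big)\to0 .$$
*Then $z_0$ lies in a wandering domain of $f$.*

*Proof.* Put $z_n=f^n(z_0)$. No $z_n$ is real, because $f(\mathbb R)\subset \mathbb R$ and $z_{m_k}\notin\mathbb R$. Let $V_n$ be the component of $\mathbb C\setminus\mathbb R$ containing $z_n$. Since $S(f)\subset\mathbb R$, there is a branch of $f^{-1}$ on $V_{n+1}$ taking $z_{n+1}$ to $z_n$. Its image avoids $\mathbb R$, and so lies in $V_n$.

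Composing these branches gives a univalent branch of $f^{-m_k}$ on $V_{m_k}$ taking $z_{m_k}$ to $z_0$. By the one-quarter theorem, its image contains the disc about $z_0$ of radius
$$\frac{|\operatorname{Im}z_{m_k}|}{4\,|(f^{m_k})'(z_0)|}\ \ge\ \frac{|\operatorname{Im}z_0|}{4C}.$$
So there is a fixed disc $B$ about $z_0$ on which every $f^{m_k}$, and hence every iterate of $f$, omits $\mathbb R$. By Montel's theorem, $B$ lies in the Fatou set.

Suppose that $z_j$ and $z_{j+r}$ lie in the same Fatou component $U$, where $r\ge1$. Along a subsequence, the maps $f^{m_k+1-j}$ converge on $U$ to a holomorphic function $h$ with $x:=h(z_j)\in[0,1]$. These maps omit $x$ on the neighbourhood $f^j(B)$ of $z_j$, so $h\equiv x$ by Hurwitz's theorem. Along the same subsequence,
$$f^r(x)=\lim f^r(z_{m_k+1})=\lim f^{m_k+1-j}(z_{j+r})=x .$$
This contradicts $f^r(x)>x$. ∎

## 3. The polynomials

For $a>0$ let
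$$q_a(z)=z(1+az)^2,\qquad\text{so that}\qquad q_a'(z)=(1+az)(1+3az).$$
This cubic maps $(-\infty,0]$ onto itself, and its critical values are $0$ and $-4/(27a)$.

Let $\mathcal P$ be the set of finite compositions of such cubics, including the identity. Since $t\,q_a(z/t)=q_{a/t}(z)$, the set $\mathcal P$ is invariant under conjugation by positive dilations. Every $P\in\mathcal P$ has the following properties, because they are preserved by composition:

- $P(0)=0$, and $P'\ge1$ on $[0,\infty)$;
- $P$ maps $(-\infty,0]$ onto itself, and all its critical values lie in $(-\infty,0]$.

The singular values of $e^P$ are $0$ and the exponentials of the critical values of $P$. Hence
$$S(e^P)\text{ is a finite subset of }[0,1],\qquad\text{and}\qquad e^{P(x)}\ge e^x\ \text{ for }x\ge0.\tag{1}$$

The next proposition produces elements of $\mathcal P$ that send non-real points near a given $t>0$ close to any prescribed $\xi<0$. Neither their limit near the origin nor their limiting hyperbolic derivative depends on $\xi$.

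**Proposition 3.** *There are real holomorphic functions $\kappa$, on an open set $\Omega\ni0$, and $\ell$, on a disc $D$ with centre $1$ and radius less than $1/2$, with the following properties.*

**(a)** *$\kappa(0)=0$ and $\kappa'(0)=1$. Moreover, $\kappa$ maps an interval $[0,\beta)\subset\Omega$ onto $[0,\infty)$, with $\kappa'\ge1$ there.*

**(b)** *$\ell$ is univalent, and $\Delta(\ell,z)\ge1/2$ for $z\in D\setminus\mathbb R$.*

**(c)** *Write $\kappa_t(z)=t\kappa(z/t)$ on $t\Omega$ and $\ell_t(z)=\ell(z/t)$ on $tD$. For every $t>0$ and $\xi<0$ there are $\Psi_n\in\mathcal P$ with $\Psi_n\to\kappa_t$ such that, whenever $p_n\to p\in tD\setminus\mathbb R$,*
$$\Psi_n(p_n)\to\xi\qquad\text{and}\qquad\Delta(\Psi_n,p_n)\to\Delta(\ell_t,p).$$

*Proof.* **Step 1: a Möbius map as a limit.** Let $E_n\in\mathcal P$ be the $n$-th iterate of $q_{1/n}$, and let $M(z)=z/(1-2z)$. We claim that
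$$E_n\to M\quad\text{on }\mathbb C\setminus[\tfrac12,\infty).\tag{2}$$

Both sides vanish at $0$. For $z\ne0$ in a given compact subset of the slit plane, $u=1/z$ has distance at least $2\eta$ from $[0,2]$, for some fixed $\eta>0$. Inversion conjugates $q_{1/n}$ to the map
$$v\mapsto v\Big(1+\frac1{nv}\Big)^{-2}.$$
For $|v|\ge\eta$ and large $n$, this differs from $v-2/n$ by at most $C/n^2$, where $C$ depends only on $\eta$.

Suppose also that $C/n\le\eta$. By induction on $j\le n$, the $j$-th image of $u$ lies within $Cj/n^2$ of $u-2j/n$, and so has modulus at least $\eta$. Taking $j=n$ gives $|1/E_n(z)-1/M(z)|\le C/n$. Hence $|E_n(z)-M(z)|\le C/(n\eta^2)$, which proves (2).

**Step 2: two attracting fixed points.** Put
$$Q=q_{1/28}\circ q_4,\qquad \lambda=(28/57)^2,\qquad\mu=11/57,\qquad\phi=\lambda Q .$$
We have
$$q_4(-1)=-9,\quad q_4'(-1)=33,\quad q_{1/28}(-9)=-1/\lambda,\quad q_{1/28}'(-9)=19/28^2.$$
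So $\phi$ fixes $0$ with multiplier $\lambda$, and fixes $-1$ with multiplier $\mu$. By Koenigs' theorem there are real limits
$$H_n:=\lambda^{-n}\phi^n\to H\ \text{ on the basin $A$ of }0,\qquad L_n:=\mu^{-n}(\phi^n+1)\to L\ \text{ on the basin of }-1,$$
with $H(0)=0$ and $H'(0)=L'(-1)=1$. Since $H_{n+1}=\lambda^{-n}Q(\lambda^nH_n)$, each $H_n$ belongs to $\mathcal P$.

On $(0,\infty)$, the ratio $\phi(x)/x$ increases strictly from $\lambda$ to $\infty$. So $\phi$ has a unique positive fixed point $b$, it maps $[0,b)$ onto itself, and $[0,b)\subset A$. On this interval $H'=\lim H_n'\ge1$. Because $H\circ\phi=\lambda H$, the interval $I=H([0,b))$ satisfies $I=\lambda I$. Thus $I=[0,\infty)$.

Define
$$\kappa=H\circ M\quad\text{on}\quad\Omega=\{z\in\mathbb C\setminus[\tfrac12,\infty):M(z)\in A\}.$$
The map $M$ takes $[0,\frac12)$ onto $[0,\infty)$, with $M'\ge1$ there and $M'(0)=1$. This gives (a).

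Since $M(1)=-1$, the function $\ell=L\circ M$ is defined near $1$, and $\ell'(1)\neq0$. By (D3), its restriction to a small disc $D$ about $1$ satisfies (b).

**Step 3: prescribing the value $\xi$.** By conjugating with a dilation, it suffices to prove (c) for $t=1$. Put
$$c=\sqrt{-\xi},\qquad R_n=\lambda^{-n},\qquad a_n=\frac{1-c/\sqrt{R_n}}{R_n}.$$
For large $n$ we have $a_n>0$, and we define
$$\Psi_n=q_{a_n}\circ H_n\circ E_n\in\mathcal P .$$
Since $a_n\to0$, we have $q_{a_n}\to\mathrm{id}$. Hence $\Psi_n\to\kappa$ on $\Omega$.

To study $\Psi_n$ on $D\setminus\mathbb R$, write $H_n=-R_n+\sqrt{R_n}\,(11/28)^nL_n$. Direct substitution gives
$$T_n(\zeta):=q_{a_n}\big(-R_n+\sqrt{R_n}\,\zeta\big)=\Big(-1+\frac{\zeta}{\sqrt{R_n}}\Big)\big(c+a_nR_n\zeta\big)^2\ \longrightarrow\ -(c+\zeta)^2 .$$
At $\zeta=0$, the limit has value $\xi$ and derivative $-2c\neq0$.

Now let $p_n\to p\in D\setminus\mathbb R$. By (2), $L_n\circ E_n\to\ell$ on $D\setminus\mathbb R$, and by (b), $\ell(p)\notin\mathbb R$. So the points
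$$\zeta_n=(11/28)^nL_n(E_n(p_n))$$
tend to $0$ and are eventually non-real. Therefore $\Psi_n(p_n)=T_n(\zeta_n)\to\xi$. By (D1)–(D3),
$$\Delta(\Psi_n,p_n)=\Delta(T_n,\zeta_n)\,\Delta(L_n\circ E_n,p_n)\to1\cdot\Delta(\ell,p).\qquad∎$$

## 4. Lengthening the orbit

By (D3), we can fix $z_0\in D\setminus\mathbb R$ with $\Delta(\ell,z_0)<2$. A *stage* is a triple $(g,t,m)$, with $t>0$ and $m\ge0$ an integer, such that
$$g=e^P\circ\kappa_t\ \text{ for some }P\in\mathcal P,\qquad\text{and}\qquad\Delta(\ell_t\circ g^m,z_0)<2 .$$
Thus $g$ is defined on $t\Omega$, and $g^m(z_0)\in tD\setminus\mathbb R$. For example, $(e^\kappa,1,0)$ is a stage.

**Proposition 4.** *Let $(g,t,m)$ be a stage, let $K\subset t\Omega$ be compact, and let $\varepsilon>0$. For every sufficiently large $s$ there is a stage $(\tilde g,s,\tilde m)$ with $\tilde m>m$ and $K\subset s\Omega$ such that*
$$|\tilde g-g|<\varepsilon\ \text{ on }K,\qquad \operatorname{dist}\big(\tilde g^{\,m+1}(z_0),[0,1]\big)<\varepsilon .$$

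*Proof.* Write $g=e^P\circ\kappa_t$. By Proposition 3(a), $\kappa_s\to\mathrm{id}_{\mathbb C}$ as $s\to\infty$. So for all large $s$, the map $G=g\circ\kappa_s$ is defined on $K$ and satisfies
$$|G-g|<\varepsilon\ \text{ on }K,\qquad \Delta(\ell_t\circ\kappa_s\circ G^m,z_0)<2,\tag{3}$$
the second inequality by (D2). Fix such an $s$.

*Choice of $\xi$.* By Proposition 3(a) and the properties of $P$, the map $G$ takes some interval $[0,\gamma)$ onto $[1,\infty)$, with $G(0)=1$ and $G'\ge1$. In particular, $G(x)\ge x+1$ there. Taking preimages repeatedly, we can write every $y\ge0$ as
$$y=G^j(w),\qquad\text{with }\ j\ge0,\quad w\in[0,1),\quad (G^j)'(w)\ge1 .$$

Since $S(e^P)$ is finite, only countably many $y$ give $w\in S(e^P)$. Choose any other $y$ in the interval $sD\cap\mathbb R$. Then $0<w<1$, and $w$ is not a critical value of $e^P$. As $P$ maps $(-\infty,0]$ onto itself, there is $\xi<0$ with $e^{P(\xi)}=w$. It follows that
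$$h=\ell_s\circ G^j\circ e^P$$
is defined at $\xi$, and $h'(\xi)\ne0$.

*The new stage.* Take $\Psi_n$ from Proposition 3(c) for these $t$ and $\xi$, and put
$$g_n=e^{P\circ\Psi_n}\circ\kappa_s,\qquad\tilde m=m+1+j .$$
Since $\Psi_n\to\kappa_t$, we have $g_n\to G$. Consequently
$$h_n:=\ell_s\circ g_n^{\,j}\circ e^P\to h,\qquad p_n:=\kappa_s(g_n^m(z_0))\to p:=\kappa_s(G^m(z_0)).$$
By (3), $p\in tD\setminus\mathbb R$. So Proposition 3(c) shows that the points $\Psi_n(p_n)$ are eventually non-real and tend to $\xi$.

Now factor
$$\ell_s\circ g_n^{\tilde m}=h_n\circ\Psi_n\circ(\kappa_s\circ g_n^m).$$
Apply (D3), Proposition 3(c) and (D2) to the three factors, respectively. This gives
$$\begin{aligned}
\Delta(\ell_s\circ g_n^{\tilde m},z_0)&=\Delta(h_n,\Psi_n(p_n))\cdot\Delta(\Psi_n,p_n)\cdot\Delta(\kappa_s\circ g_n^m,z_0)\\
&\longrightarrow\ 1\cdot\Delta(\ell_t,p)\cdot\Delta(\kappa_s\circ G^m,z_0)\\
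&=\Delta(\ell_t\circ\kappa_s\circ G^m,z_0)<2 .
\end{aligned}$$
Thus $(g_n,s,\tilde m)$ is a stage for large $n$. Also $g_n\to G$ uniformly on $K$, and
$$g_n^{m+1}(z_0)=e^{P(\Psi_n(p_n))}\to w\in[0,1].$$
So $\tilde g=g_n$ has the required properties for large $n$. ∎

## 5. Proof of Theorem B

We construct stages $(g_k,t_k,m_k)$, compact sets $K_k\subset t_k\Omega$ and numbers $\varepsilon_k>0$. Start with the stage $(e^\kappa,1,0)$, with $K_0=\{0\}$ and $\varepsilon_0=1$.

For $k\ge1$, apply Proposition 4 to stage $k-1$, with $K=K_{k-1}$ and $\varepsilon=\varepsilon_{k-1}/2$. Take $s=t_k\ge k$ so large that $t_k\Omega\supset\{|z|\le k\}$. The resulting stage has $m_k>m_{k-1}$, and $F=g_k$ satisfies
$$\Delta(\ell_{t_k}\circ F^{m_k},z_0)<2,\qquad\operatorname{dist}\big(F^{m_{k-1}+1}(z_0),[0,1]\big)<\varepsilon_{k-1}.\tag{4}$$

Choose a compact set $K_k\subset t_k\Omega$ containing $K_{k-1}$, the disc $\{|z|\le k\}$, and a neighbourhood of each of the points $z_0,g_k(z_0),\dots,g_k^{m_k-1}(z_0)$. The inequalities (4) are strict. So by continuity and (D2), there is $\varepsilon_k\in(0,\varepsilon_{k-1}/2]$ such that (4) holds for every real entire $F$ with $|F-g_k|\le\varepsilon_k$ on $K_k$. This completes the recursion.

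On $K_k$ we have
$$\sum_{i\ge k}|g_{i+1}-g_i|\le\sum_{i\ge k}\frac{\varepsilon_i}{2}\le\varepsilon_k .$$
Hence the $g_k$ converge to a real entire function $f$, and $F=f$ satisfies (4) for every $k\geq 1$.

*The singular values.* By Proposition 3(c), each $g_k$ is a uniform limit on $K_k$ of functions $e^P$ with $P\in\mathcal P$. So $f$ is a locally uniform limit of such functions on $\mathbb C$. By (1), $f(x)\ge e^x$ for $x\ge0$, and in particular $f$ is transcendental. By (1) and Lemma 1, $S(f)\subset[0,1]$. Since $e^x\ge x+1$, we get $f^n(s)\ge n$ for every $s\in S(f)$.

*The wandering domain.* By (4), (D1) and Proposition 3(b),
$$\Delta(f^{m_k},z_0)<4\qquad\text{and}\qquad\operatorname{dist}\big(f^{m_k+1}(z_0),[0,1]\big)<\varepsilon_k\to0 .$$
By Lemma 2, $z_0$ lies in a wandering domain. This domain is oscillating, because the points $f^{m_k}(z_0)\in t_kD$ tend to $\infty$ while the points $f^{m_k+1}(z_0)$ stay bounded. ∎
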